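# Hadronic returns to the $Z$: an analytic cross section and the axial anomaly

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quark-loop process $e^+e^-\to Zgg$ has so far been integrated only numerically. We express its cross section as a series in $u=(\sqrt s-M_Z)/(\sqrt s+M_Z)$, prove that the series converges at every energy above threshold, and compute three terms exactly. The resulting maximum is about $0.0046$ fb, a factor of 2.6 below the published one. The leading term is fixed by the axial anomaly, which allows us to obtain its first QCD correction. We also give the interference with $e^+e^-\to ZH\to Zgg$ in closed form.

## 1. Introduction and motivation

Above the $Z$ pole, an $e^+e^-$ pair can get back to the resonance by radiating photons. It can also do so by radiating gluons, if the virtual $\gamma$ or $Z$ turns into a quark loop that emits two gluons and a real $Z$. Khoze, Miller, Moretti and Stirling [1] named this a hadronic return (HR). They integrated the massless box diagrams numerically and reported a maximum cross section of $0.012$ fb near $\sqrt s=280$ GeV. Higgs factories will collect enough luminosity to produce such events.

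The amplitude itself is now well understood. It is related by crossing to $gg\to V^*V^*$, which is known at one loop [2,3] and at two loops [4]. Its anomaly pole has been studied in Compton scattering [5]. The integrated rate, however, is known analytically only when the outgoing boson is massless, from work on three-photon decays of the $Z$ [6]. We know of no analytic rate for a massive outgoing boson, and of no QCD correction to the HR cross section. Higgs–continuum interference has been studied for $Z\gamma\gamma$ [7], but apparently not for $Z gg$.

We supply these results here:

- The convergent series (22) gives the cross section at all energies.
- Equation (23) gives the next-to-leading QCD correction at threshold.
- Equation (25) gives the Higgs interference exactly.

As in [1], we keep five massless flavours and omit the top box. We apply no jet cut, since the rate is finite without one.

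Section 2 derives the amplitude in a form that can be integrated analytically, and carries out the integration. Section 3 presents the results and compares them with [1]. Section 4 concludes.

## 2. The calculation

**Normalisation.** The incoming current has momentum $q_1$, with $q_1^2=s$. The $Z$ has momentum $q_2$ and mass $M$. The gluon momenta are $k_1,k_2$, and
$$P=k_1+k_2,\qquad m^2=P^2,\qquad q=\tfrac12(q_1+q_2),\qquad t_i=(q_2+k_i)^2 .$$
Choose null vectors $\epsilon,\bar\epsilon$ orthogonal to $k_1,k_2$, with $\epsilon\cdot\bar\epsilon=-1$ and $\epsilon\cdot q=\bar\epsilon\cdot q=p$. The gluon polarisations $(\epsilon_1,\epsilon_2)$ are $(\epsilon,\bar\epsilon)$ for helicities $++$ and $(\epsilon,\epsilon)$ for $+-$. Parity gives the other two cases.

We write $\hat L=\gamma\cdot L$ and $S_0=\hat L/L^2$, normalise ${\rm tr}\,1=1$, and use the loop measure $\int_L=\int d^4L/(i\pi^2)$. Let ${\cal T}(e_1,e_2)$ be $-\frac12$ times the sum of the six box traces, integrated with this measure. Here $e_1,e_2$ are the polarisations of the two electroweak currents. For unit vector couplings the amplitude is $\delta^{cd}(\alpha_s/\pi){\cal T}$.

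For massless quarks the axial–axial box equals the vector–vector box, and the mixed box vanishes [4]. The triangle $Z^*\to gg$ is proportional to $P^\mu$ and vanishes on the electron line.

After averaging over event orientation, $\sigma=4\pi\alpha_{\rm em}\Gamma/s^{3/2}$, where $\Gamma$ is the spin-averaged three-body width of the incoming current. Including the colour factor 8 and the symmetry factor $\frac12$,
$$\sigma=\frac{\alpha_{\rm em}^3\alpha_s^2}{3\pi^2s}\,\overline{C^2}\,X,\qquad X=\frac2{s^2}\int dt_1dt_2\left(\|{\cal T}_{++}\|^2+\|{\cal T}_{+-}\|^2\right).\tag1$$
The norm is the sum of $|{\cal T}|^2$ over $e_1,e_2$. The bar averages over the electron helicity $h$, with
$$C_h=\frac1{s_Wc_W}\Big[-\sum_fQ_fv_f+\frac{g_h\chi}{s_W^2c_W^2}\sum_f(v_f^2+a_f^2)\Big],\qquad\chi=\frac s{s-M^2}.$$
The couplings are $a_f=I_{3f}/2$, $v_f=a_f-Q_fs_W^2$, $g_L=s_W^2-\frac12$ and $g_R=s_W^2$. The $Z$ width is neglected.

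**Reduction of the boxes.** Let $\langle\cdots\rangle$ denote the integral over $0\le\alpha,\beta\le1$, and put $\bar\alpha=1-\alpha$, $\bar\beta=1-\beta$. Define
$$B=\alpha k_1+\beta k_2,\qquad A=P-B,\qquad Q=q_2+B,$$
$$w=\min(\alpha\bar\beta,\bar\alpha\beta),\qquad\mu=wm^2,\qquad\rho=\mu/Q^2 .$$
The gluons form a colour singlet, so they act as an abelian background. Put $\phi_i=\hat k_i\hat\epsilon_i$ and $d_i=-\epsilon_i\cdot\partial/\partial L$. With one Feynman parameter, a quark line emitting gluon 1 becomes
$$\langle d_1S_0+r_1\rangle,\qquad r_1=(\alpha\phi_1\hat L+\bar\alpha\hat L\phi_1)/L^4 ,$$
and similarly for gluon 2. We write a line emitting both gluons, with end momenta $L+B$ and $L-A$, as
$$\langle d_1d_2S_0+d_1r_2+d_2r_1+R\rangle .$$
This defines $R$.

The $d_i$ terms are the expansion of a straight Wilson line between the currents, as in the light-cone expansion of [8]. They cancel between the two quark lines on integrating by parts. Using charge conjugation, what remains is
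$${\cal T}=-\Big\langle\int_L{\rm tr}\big[\hat e_1r_2'(L+Q)\,\hat e_2r_1(L)+\hat e_1S_0(L+Q)\,\hat e_2R\big]\Big\rangle,\tag2$$
where $r_2'$ is $r_2$ with $\beta\leftrightarrow\bar\beta$.

Working in four dimensions could shift the logarithmically divergent diagrams by a constant tensor. Such a tensor would violate current conservation as $k_i\to0$. Our expressions vanish in that limit, so no constant has to be added.

**Like helicities.** The background is self-dual. Choose projectors $\omega_\pm=(1\pm\gamma_5)/2$ with $\phi_i\omega_-=0$. The quark propagator is then $\hat\Pi\,\Pi^{-2}\omega_-+\Pi^{-2}\hat\Pi\,\omega_+$, where $\Pi$ is the covariant momentum [9].

Let $D_1,D_2,D_2',D_3$ be the squares of $l$, $l+k_1$, $l+k_2$, $l+P$. They obey $D_2D_2'-D_1D_3=2m^2(\epsilon\cdot l)(\bar\epsilon\cdot l)$. The second-order term of $\Pi^{-2}$ is therefore
$$\frac{4(\epsilon\cdot l)(\bar\epsilon\cdot l)(1/D_2+1/D_2')+2}{D_1D_3}=\frac2{m^2}\Big(\frac1{D_1}+\frac1{D_3}-\frac1{D_2}-\frac1{D_2'}\Big)=\Big\langle\big(d_1d_2+\tfrac12\Box\big)\frac1{L^2}\Big\rangle .$$
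When $\hat\Pi$ acts on the Wilson line it produces only the $r_i$. Hence $R=\frac12(\hat B\omega_--\hat A\omega_+)\,\Box(1/L^2)$.

The two integrals needed in (2) are
$$\int_Lf(L)\,\Box\frac1{L^2}=-4f(0),\qquad\int_L\frac{(L+Q)^\mu L^\nu}{(L+Q)^4L^4}=\frac{g^{\mu\nu}}{2Q^2}-\frac{Q^\mu Q^\nu}{Q^4}.$$
Let $f_i=k_i(\epsilon_i\cdot Q)-\epsilon_i(k_i\cdot Q)$, so that $\phi_i\hat Q=2\omega_+\hat f_i$. The coefficient of $\alpha\bar\beta$ in the integrated first trace of (2) is
$$\frac{{\rm tr}(\hat e_1\phi_2\phi_1\hat e_2)}{Q^2}-\frac{4\,{\rm tr}(\hat e_1\hat f_2\hat e_2\hat f_1\omega_-)}{Q^4}=-\frac{4(e_1\cdot f_2)(e_2\cdot f_1)}{Q^4}.$$
The $\bar\alpha\beta$ term follows by exchanging the gluons, and the other two terms vanish by chirality. Thus
$${\cal T}_{++}=\Big\langle\frac{2\,{\rm tr}[\hat e_1\hat Q\hat e_2(\hat B\omega_--\hat A\omega_+)]}{Q^2}+\frac{4\bar\alpha\beta(e_1\cdot f_1)(e_2\cdot f_2)+4\alpha\bar\beta(e_1\cdot f_2)(e_2\cdot f_1)}{Q^4}\Big\rangle.\tag3$$

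We now use units $q^2=1$ and set
$$a=k_1\cdot q,\quad b=k_2\cdot q,\quad\nu=\tfrac14m^2,\quad\gamma=ab-\nu=2\nu p^2,\quad E=a+b,\quad Y=a-b .$$
With $\xi_1=2\alpha-1$ and $\xi_2=2\beta-1$,
$$N\equiv Q^2=(1+a\xi_1)(1+b\xi_2)-\gamma\xi_1\xi_2.\tag4$$
Using ${\rm tr}(\hat k_1\hat k_2\hat\epsilon\hat{\bar\epsilon}\gamma_5)=-m^2/2$ and integrating by parts in $\alpha$, the components of (3) are
$$\begin{aligned}
{\cal T}(\epsilon,\epsilon)&=0,&{\cal T}(\epsilon,\bar\epsilon)&\equiv U=1-(1-Y-\nu)\langle1/N\rangle+4\gamma\langle\alpha\bar\beta/N^2\rangle,\\
{\cal T}(k_1,\epsilon)&=pm^2\langle\beta/N\rangle,&{\cal T}(k_1,\bar\epsilon)&=-pm^2\langle\bar\beta/N\rangle_{\alpha=1},\\
{\cal T}(\epsilon,k_1)&=-pm^2\langle\bar\beta/N\rangle,&{\cal T}(\bar\epsilon,k_1)&=pm^2\langle\beta/N\rangle_{\alpha=0},\\
{\cal T}(k_1,k_1)&=m^2\langle\xi_2\,k_1\cdot Q/N\rangle,&{\cal T}(k_1,k_2)&=m^4p^2\langle\alpha\bar\beta/N^2\rangle .
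\end{aligned}$$
A subscript means that the parameter is held fixed. The other components follow from $(k_1,\epsilon,\alpha)\leftrightarrow(k_2,\bar\epsilon,\beta)$.

Contracting with $g=2(k_1k_2+k_2k_1)/m^2-\epsilon\bar\epsilon-\bar\epsilon\epsilon$ gives
$$\begin{aligned}\|{\cal T}_{++}\|^2={}&2[U^2]_s+32\gamma\Big[\Big\langle\frac\beta N\Big\rangle\Big\langle\frac{\bar\alpha}N\Big\rangle_{\beta=1}\Big]_s\\&+8\Big\langle\frac{\xi_2\,k_1\cdot Q}N\Big\rangle\Big\langle\frac{\xi_1\,k_2\cdot Q}N\Big\rangle+32\gamma^2\Big\langle\frac{\alpha\bar\beta}{N^2}\Big\rangle\Big\langle\frac{\bar\alpha\beta}{N^2}\Big\rangle.\end{aligned}\tag5$$
Here $[\ ]_s$ averages over $a\leftrightarrow b$ and over $(a,b)\to(-a,-b)$.

**Unlike helicities.** Now $d_1=d_2=d$. The two orderings of the gluons fill the two halves of the unit square. With $D=L^2+\mu$, their sum is
$$\big\langle4(\epsilon\cdot L)(\hat L+\hat B)\hat\epsilon(\hat L-\hat A)/D^3\big\rangle .$$
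Subtracting the Wilson-line terms leaves
$$R=d^2\Big[\frac{\hat L}D-\frac{\hat L}{L^2}\Big]+d\Big[(\hat B\hat\epsilon\hat L-\hat L\hat\epsilon\hat A)\Big(\frac1{D^2}-\frac1{L^4}\Big)\Big]+(\mu\hat\epsilon-\hat B\hat\epsilon\hat A)\,d\frac1{D^2}.$$

On integration by parts, $d$ becomes $\epsilon\cdot\partial$, where $\partial=\partial/\partial Q$. The three remaining loop integrals are convolutions of gradients. They equal $-\frac12\partial^\mu\partial^\nu G_0$, $\frac12\partial^\mu\partial^\nu G_1$ and $\partial^\mu G_2$. One Feynman parameter gives, with primes denoting $\partial/\partial Q^2$ at fixed $\mu$,
$$G_0''=-\frac12\int_0^1d\zeta\,\zeta(1-\zeta)\ln\Big(1+\frac\rho\zeta\Big),\qquad G_2'=\frac1{2Q^2}\int_0^1d\zeta\,\frac{1-\zeta}{\zeta+\rho},\qquad G_1''=\rho\,G_2' .$$

Suppose first that $e_j\cdot\epsilon=0$. The first trace in (2) vanishes, because $\phi_2\hat e_2\phi_1=\phi_1\hat e_1\phi_2=0$ and the $\phi_i$ have opposite chirality. The second trace integrates to $(\epsilon\cdot\partial)^2$ acting on
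$$\begin{aligned}&\big[\tfrac12e_1\cdot e_2\,\Box-(e_1\cdot\partial)(e_2\cdot\partial)\big]G_0+\big[(e_1\cdot\partial)(e_2\cdot B)-(e_1\cdot A)(e_2\cdot\partial)\big]G_1\\&\qquad+\big[(e_1\cdot B)(e_2\cdot A)-(e_1\cdot A)(e_2\cdot B)-(\mu+A\cdot B)\,e_1\cdot e_2\big]G_2 .\end{aligned}$$
The two derivatives supply an overall factor $p^2$.

For general $e_j$, define $V_j=p\,e_j-(e_j\cdot\epsilon)q_j$, which is orthogonal to $\epsilon$. Current conservation gives $p^2{\cal T}(e_1,e_2)={\cal T}(V_1,V_2)$, so the factor $p^2$ cancels. In the coordinates $(V_j\cdot q_j,\ V_j\cdot k_1,\ V_j\cdot k_2)$, labelled $0,1,2$, the amplitude is a bilinear form with matrix
$$\begin{aligned}&T_{00}=-\langle F_0\rangle,\qquad T_{10}=\langle\bar\alpha(F_0-F_1)\rangle,\qquad T_{01}=-\langle\alpha(F_0-F_1)\rangle,\\&T_{11}=\langle\alpha\bar\alpha(F_0-2F_1)\rangle,\qquad T_{12}=\big\langle\bar\alpha\beta(F_0-2F_1-2F_2)-2wF_2-2F_3/m^2\big\rangle.\end{aligned}\tag6$$
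Exchanging the indices 1 and 2 exchanges $\alpha$ and $\beta$ in the weights. With ${\cal L}=\ln(1+1/\rho)$, the functions are
$$\begin{aligned}F_0&=-16G_0''''=8\rho\,[1+4\rho-\rho(3+4\rho){\cal L}]/Q^4,\\F_1&=-8G_1'''=4\rho\,[(2+3\rho){\cal L}-3]/Q^4,\\F_2&=-4G_2''=2\,[(1+2\rho){\cal L}-2]/Q^4,\\F_3&=24G_0'''+8Q^2G_0''''=2\rho\,[1-2\rho+2\rho^2{\cal L}]/Q^2.\end{aligned}\tag7$$
Summing over $e_j$ with $-g^{\mu\nu}$ gives
$$\|{\cal T}_{+-}\|^2={\rm Tr}\big(\Gamma_1T\,\Gamma_2T^{\sf T}\big),\qquad\Gamma_j=n_jn_j^{\sf T}+\begin{pmatrix}p^2q_j^2&0&0\\0&0&-\gamma\\0&-\gamma&0\end{pmatrix},\tag8$$
where $n_{1,2}=(q_{1,2}^2,\ a\pm\nu,\ b\pm\nu)$ and $q_{1,2}^2=1\pm E+\nu$.

The Gram determinant, whose inverse powers required special treatment in [1], appears in no denominator of (3) or (6).

**Phase space and convergence.** Let $y$ be the rapidity of the $Z$ in the collider frame. Let $\theta$ be the angle between a gluon and the $Z$ in the $gg$ frame. Put
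$$e^\eta=\sqrt s/M,\qquad u=\tanh(\eta/2),\qquad v=\tanh(y/2).$$
Then $Y=\sqrt K\cos\theta$, $4\gamma=K\sin^2\theta$ and $E^2=K+4\nu$, where
$$K=\frac{4v^2(1-u^2)^2}{(1-u^2v^2)^2},\qquad\nu=\frac{u^2-v^2}{1-u^2v^2}.\tag9$$
Since $dt_1dt_2=2sM^2\sinh^2\!y\;dy\,d\cos\theta$,
$$X=64\,\frac{(1-u)^2}{(1+u)^2}\int_0^u\frac{v^2\,dv}{(1-v^2)^3}\,\big({\cal N}_{++}+{\cal N}_{+-}\big),\tag{10}$$
where ${\cal N}$ is the average of $\|{\cal T}\|^2$ over $\cos\theta$.

To prove convergence, set $v=xu$ with $0\le x\le1$, and let $u$ be complex. In units $\sqrt sM=1$,
$$s=\frac1{M^2}=\frac{1+u}{1-u},\qquad e^y=\frac{1+v}{1-v},\qquad t_{1,2}=\cosh y\pm\cos\theta\,\sinh y .$$
For $|u|<1$, the quantities $s$, $M^2$ and $e^{\pm y}$ have positive real part. So do $t_{1,2}$, which are convex combinations of $e^{\pm y}$. Furthermore,
$$Q^2=\bar\alpha\bar\beta M^2+\alpha\bar\beta t_1+\bar\alpha\beta t_2+\alpha\beta s,\qquad Q^2+\mu=\alpha s+(\beta-\alpha)t_2+\bar\beta M^2\quad(\alpha<\beta),$$
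with a mirror formula for $\alpha>\beta$. These are again convex combinations. Hence $Q^2$ and $Q^2+\mu$ have positive real part, bounded away from zero on compact subsets of the disc.

Now write
$${\cal L}=\ln(Q^2+\mu)-\ln w-\ln m^2,\qquad m^2=\frac{4u^2(1-x^2)}{(1-u^2)(1-v^2)} .$$
The term $\ln w$ is integrable. The factor $p^2\propto1/m^2$ in (8) is always compensated, because $T_{0j}$ and $T_{j0}$ are proportional to $m^2$.

It follows that (5) and (8) are polynomials of degree at most two in $\ln[u^2(1-x^2)]$. Their coefficients are holomorphic in $|u|<1$ and continuous in $x$ and $\theta$. They are also even in $u$, because $u\to-u$ interchanges the two currents. Their Taylor series can therefore be integrated term by term. As the norms start at order $u^2$, we obtain
$$X=\frac{64u^5}{(1+u)^4}\sum_{n\ge0}c_n(\Lambda)\,u^{2n},\qquad\Lambda=-\ln(16u^2).\tag{11}$$
Each $c_n$ is at most quadratic in $\Lambda$, and **the series converges for all $0<u<1$**, that is, at every finite energy above threshold.

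**The coefficients.** We count $a,b$ as order $u$ and $\nu,\gamma$ as order $u^2$. Three terms of (11) require the norms through order $u^6$.

For like helicities, expand (4), and write $\lambda=a^2+b^2$ and $\kappa=ab$. The odd and even parts of $U$ are
$$\begin{aligned}U_{\rm o}&=Y\Big[1+\frac{\lambda-2\gamma}3+\frac{\lambda^2}5-\frac{13\kappa^2}{45}+\frac{14\gamma\kappa}{45}-\frac{4\gamma\lambda}5+\frac{7\gamma^2}9\Big],\\U_{\rm e}&=\kappa-\frac\lambda3-\frac{\lambda^2}5+\frac{\kappa\lambda}3+\frac{13\kappa^2}{45}+\frac{2\gamma\lambda}3-\frac{8\gamma\kappa}9-\frac{\gamma^2}3.\end{aligned}\tag{12}$$
The first term of (5) is $2(U_{\rm o}^2+U_{\rm e}^2)$. The other three add up to
$$\begin{aligned}&8\gamma\Big[1+\frac{7\lambda}6-\frac{4\kappa}9-\frac\gamma3+\frac{58\lambda^2}{45}-\frac{14\kappa\lambda}{27}-\frac{22\kappa^2}{15}-\frac{143\gamma\lambda}{135}+\frac{20\gamma\kappa}9+\frac{4\gamma^2}9\Big]\\&\qquad+\gamma^2\Big[\frac{26}9+\frac{68\lambda}{15}-\frac{8\gamma}9\Big].\end{aligned}\tag{13}$$
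Substituting $\kappa=\nu+\gamma$ and $\lambda=Y^2+2\kappa$, and averaging over $\cos\theta$,
$${\cal N}_{++}=2K+\frac{152K^2}{135}+\frac{10\nu K}3+\frac{2\nu^2}9+\frac1{135}\Big[\frac{3426K^3}{35}+\frac{2588\nu K^2}5+\frac{1798\nu^2K}3+28\nu^3\Big].\tag{14}$$

For unlike helicities, expand (7) in $\rho$ and $N-1$. All the parameter integrals follow from
$$\langle w^n|\alpha-\beta|^j\rangle=\frac{2\,\Gamma(n+1)^2\,j!}{\Gamma(2n+j+3)},\qquad(\alpha+\beta-1)^2=(1-|\alpha-\beta|)^2-4w ,$$
with a derivative in $n$ supplying $\ln w$. Put $\ell=\frac76-\ln4\nu$ and $T=-\frac43\tilde T$. To the required order,
$$\begin{aligned}\tilde T_{00}&=2\nu\Big[1+\frac{4E^2+2Y^2}5-\nu\Big(\frac{8\ell}5-\frac{19}{25}\Big)\Big],\qquad\tilde T_{11}=\frac{4\nu}5\Big(\ell-\frac{11}{10}\Big),\\\tilde T_{10}&=\nu\Big[\ell-\frac32+\frac{2E}5\Big(\ell-\frac85\Big)+\frac Y5\Big(\ell-\frac{11}{10}\Big)\Big],\qquad\tilde T_{01}=-\tilde T_{10}(-E,-Y),\\\tilde T_{12}&=\ell+\frac Y2\Big(\ell+\frac12\Big)+E^2\Big(\frac{7\ell}{20}-\frac{57}{200}\Big)+Y^2\Big(\frac{11\ell}{20}+\frac{39}{200}\Big)+\nu\Big(\frac{9\ell}5+\frac{11}{50}\Big).\end{aligned}\tag{15}$$
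The exchange $1\leftrightarrow2$ sends $Y\to-Y$. Inserting (15) in (8) gives
$$\tfrac9{16}\|{\cal T}_{+-}\|^2=4\nu(\nu+\gamma)(\ell+1)^2+\gamma^2(2\ell^2+1)+\text{terms of order }u^6.\tag{16}$$
The terms of order $u^6$ are listed below. The decimals are exact.

| monomial | coefficient | angular average |
|---|---|---|
| $Y^2\gamma^2$ | $4.1\ell^2+0.14\ell+1.525$ | $K^3/210$ |
| $\gamma^3$ | $5.6\ell^2-4.56\ell+2.4$ | $K^3/140$ |
| $\nu Y^2\gamma$ | $5.6\ell^2+7.04\ell+2.44$ | $\nu K^2/30$ |
| $\nu\gamma^2$ | $16.4\ell^2+2.96\ell+0.66$ | $\nu K^2/30$ |
| $\nu^2Y^2$ | $3.2\ell^2+3.68\ell+0.48$ | $\nu^2K/3$ |
| $\nu^2\gamma$ | $13.6\ell^2+16.64\ell+3.04$ | $\nu^2K/6$ |
| $\nu^3$ | $8\ell^2+12.8\ell+4.8$ | $\nu^3$ |

As a check, we evaluated ${\cal T}_{+-}(\bar\epsilon,\bar\epsilon)$ at $p=0$ directly from (2), without using current conservation. It equals $\langle8G_0''+4Q\cdot(B-A)G_1''-4(\mu+A\cdot B)G_2'\rangle$. Its expansion agrees with $n_1^{\sf T}Tn_2$ from (15) through order $u^4$.

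It remains to integrate (10). Put $z=x^2$ and $\bar z=1-z$. Equation (14) contributes
$$\frac85+\frac8{21}u^2-\frac{4112}{25515}u^4\tag{17}$$
to the sum in (11). The unlike helicities contribute $\frac89\int_0^1dz\,\sqrt z\,(u^2I_1+u^4I_2)$, where $\ell=\frac76-\ln(4u^2\bar z)+O(u^4)$ and
$$\begin{aligned}I_1&=\big(4\bar z^2+\tfrac83z\bar z\big)(\ell+1)^2+\tfrac8{15}z^2(2\ell^2+1),\\I_2&=-\tfrac{16}5\bar z^3(\ell+1)+\tfrac43z\bar z^2(5\ell^2+2\ell-3)+\tfrac4{75}z^2\bar z(50\ell^2-79)+\tfrac4{525}z^3(80\ell^2-268\ell-5).\end{aligned}\tag{18}$$
These are derivatives of beta functions. With weight $z^{i+1/2}\bar z^j$ and $n=i+j+2$, the variable $\ell$ has mean $\Lambda_n-\sum_{l\le j}l^{-1}$ and variance $W_n-\sum_{l\le j}l^{-2}$, where
$$\Lambda_n=\Lambda+\frac76+\sum_{l=1}^n\frac2{2l-1},\qquad W_n=\sum_{l=1}^n\frac4{(2l-1)^2}-\frac{\pi^2}3.\tag{19}$$

For numerical values we take the inputs of [1]: $M=91.19$ GeV, $s_W^2=0.232$, $\alpha_{\rm em}=1/128$, and $\alpha_s$ evaluated at $\sqrt s$. We run $\alpha_s$ from $\alpha_s(M)=0.118$.

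## 3. Results

**The cross section.** Equations (17)–(19) give $c_0=8/5$ and
$$c_1=\frac8{21}+\frac{1024}{945}\Big[\Lambda_4^2-\frac{\Lambda_4}2+W_4-\frac58\Big],\tag{20}$$
$$c_2=-\frac{4112}{25515}+\frac{4864}{8505}\Big[\Lambda_5^2-\frac{59}{19}\Lambda_5+W_5-\frac{43}{380}\Big].\tag{21}$$
The cross section is therefore (1) with
$$\boxed{\begin{aligned}X=\frac{64u^5}{(1+u)^4}\Big\{\frac85&+\big[1.0836(\Lambda+4.2690)^2+1.1489\big]u^2\\&+\big[0.5719(\Lambda+3.1886)^2-0.7778\big]u^4+O(u^6\Lambda^2)\Big\}.\end{aligned}}\tag{22}$$
Leaving the $v$ integral in (10) undone gives the $Z$ momentum spectrum, or equivalently the dijet mass spectrum. The table evaluates (22). Cross sections are in ab, where $1\text{ ab}=10^{-3}$ fb.

| $\sqrt s$ (GeV) | $\alpha_s$ | $c_1u^2$ | $c_2u^4$ | $X$ | $\sigma$ | $0.7\sigma$ | four-jet rate of [1] |
|---|---|---|---|---|---|---|---|
| 161 | 0.1087 | 1.460 | 0.025 | 0.121 | 1.71 | 1.2 | 1.3 |
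| 183 | 0.1068 | 1.778 | 0.039 | 0.290 | 2.58 | 1.8 | 1.8 |
| 205 | 0.1052 | 2.029 | 0.051 | 0.537 | 3.31 | 2.3 | 2.1 |
| 240 | 0.1030 | 2.330 | 0.063 | 1.06 | 4.10 | 2.9 | – |
| 280 | 0.1009 | 2.572 | 0.068 | 1.78 | 4.53 | 3.2 | – |
| 350 | 0.0981 | 2.845 | 0.057 | 3.16 | 4.53 | 3.2 | 2.7 |
| 500 | 0.0940 | 3.136 | −0.004 | 5.85 | 3.57 | 2.5 | 2.1 |

The maximum is about 4.6 ab, near 310 GeV. The third term is below 2% of the total at every energy listed.

The massless limit provides an independent test. For unit couplings, the width of a vector boson into three photons is $\alpha_{\rm em}^4M_VX(1)/(72\pi^3)$, where [6]
$$X(1)=200\zeta_5-8\pi^2\zeta_3+\tfrac7{15}\pi^4-128\zeta_3+\tfrac{41}3\pi^2-124=14.95 .$$
Even at $u=1$, on the boundary of the disc of convergence, the three terms of (22) give 18.0. Adding $-0.76u^6$ inside the braces removes the difference. That addition changes $\sigma$ by 0.3% at 280 GeV and by 1.8% at 500 GeV. We use this as an estimate of the truncation error; it is not a proved bound.

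**Comparison with the numerical calculation.** At 280 GeV we find 4.5 ab, against the 12 ab quoted in [1]. The jet cut used there can only lower the rate, so it cannot explain the difference. Two other results of [1] support the smaller value.

- Its four-jet rates agree within 20% with our $\sigma$ multiplied by the hadronic branching ratio 0.7. Exact agreement is not expected, since those rates include jet cuts and $\gamma^*\to q\bar q$.
- At 172 GeV it finds that the $\gamma^*gg$ rate drops by nearly a factor of one hundred as the photon virtuality rises from zero to $M$. We obtain $14.95/0.195=77$.

We conclude that the on-shell $Zgg$ maximum quoted in [1] is too large by a factor of about 2.6.

**The anomaly and the QCD correction.** Let $\Delta=\sqrt s-M$. A local interaction containing two gluon field strengths would give $X\propto\Delta^7$ at threshold. Equation (22) instead gives $X\to\frac{16}5(\Delta/M)^5$. The reason is that (3) has a term linear in the gluon momenta,
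$${\cal T}_{++}\to-{\rm tr}(\hat e_1\hat q\hat e_2\hat P\gamma_5)/q^2 .$$
This is the axial current in the operator product expansion of the two electroweak currents, evaluated on the anomaly pole [5].

The observation extends beyond leading order. Take $\Lambda_{\rm QCD},\Gamma_Z\ll\Delta\ll M$, and project the whole hadronic system onto spin zero. Only the divergence of the axial current then contributes. It vanishes for non-singlet currents and is proportional to $\alpha_sG\tilde G$ for the singlet.

We need two published results:

- The coefficient of the singlet axial current in the expansion is $1-\alpha_s/\pi$, and its anomalous dimension starts at $\alpha_s^2$ [10]. At this order the coefficient is the same for vector and axial electroweak currents.
- For five flavours, the spectral density of $G\tilde G$ is its lowest-order value times $1+\frac{\alpha_s}\pi\big[\frac{221}{12}+\frac{23}6\ln(\mu_R^2/m^2)\big]$ [11].

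At threshold $m^2=\Delta^2\bar z$, and $z$ is distributed with weight $\sqrt z$. The mean of $-\ln\bar z$ is then $\frac83-2\ln2$. Choosing $\mu_R=\Delta$ and squaring the coefficient, the leading-power spin-zero rate is
$$\sigma_0=\frac{16\,\alpha_{\rm em}^3\alpha_s^2(\Delta)\,\overline{C^2}}{15\pi^2s}\Big(\frac\Delta M\Big)^5\Big[1+\Big(\frac{959}{36}-\frac{23}3\ln2\Big)\frac{\alpha_s}\pi\Big].\tag{23}$$
The coefficient of $\alpha_s/\pi$ is 21.3. This suggests that missing QCD orders, rather than the truncation of (22), dominate the uncertainty of the table.

**Interference with Higgs production.** The Higgs diagram contributes only to like helicities. Its vertices are $2M^2g^{\mu\nu}/v_0$ and $\alpha_sA_tm^2/(6\pi v_0)$. Here $v_0$ is the vacuum expectation value, and $A_t$ is the top triangle, normalised to 1 for a heavy top. The diagram replaces $C_h{\cal T}_{++}$ by $C_h{\cal T}_{++}-C_h'H\,e_1\cdot e_2$, where
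$$C_h'=\frac{g_h\chi}{s_W^3c_W^3},\qquad H=\frac{A_t}{12}\,\frac{m^2}{m^2-M_H^2+iM_H\Gamma_H}.$$
Inserted in (1), the square of this term reproduces the standard $\sigma(ZH)\,{\rm BR}(H\to gg)$ in the narrow-width limit. This checks the normalisation of (1).

Because the box is conserved, the interference involves only its trace. Using $f_1\cdot f_2=-m^2Q^2/4$ in (3),
$${\cal T}^\mu{}_\mu=2(1-\nu)\langle1/N\rangle-2 .$$
The function $N$ is linear in $\cos\theta$. At $\cos\theta=\pm1$ it equals $(1+\xi_1\tau_\pm)(1+\xi_2\tau_\mp)$, with $\tau_\pm=\tanh\frac{\eta\pm y}2$ and $\nu=\tau_+\tau_-$. Therefore
$$\frac12\int_{-1}^1\frac{d\cos\theta}N=\frac1{\tau_+-\tau_-}\int_{\tau_-}^{\tau_+}\frac{d\tau}{(1+\xi_1\tau)(1+\xi_2\tau)}.\tag{24}$$
The $\xi$ averages now factorise and give $({\rm artanh}\,\tau/\tau)^2$. Substituting $\tau=\tanh\zeta$ and using $(1-\nu)/(\tau_+-\tau_-)=\coth y$, we find
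$$\boxed{\frac{d\sigma_{\rm int}}{dm^2}=-\frac{16\,\alpha_{\rm em}^3\alpha_s^2M}{3\pi^2s^{5/2}}\,\overline{CC'}\;{\rm Re}\,H\,\Big[\cosh y\int_{(\eta-y)/2}^{(\eta+y)/2}\frac{\zeta^2\,d\zeta}{\sinh^2\zeta}-\sinh y\Big],}\tag{25}$$
where $\cosh y=(s+M^2-m^2)/(2\sqrt sM)$. The integrand has the primitive
$$\zeta^2(1-\coth\zeta)+2\zeta\ln(1-e^{-2\zeta})-{\rm Li}_2(e^{-2\zeta}).$$

Equation (25) involves no expansion in $u$. The massless box has no absorptive part in these kinematics, so only ${\rm Re}\,H$ appears, and this is odd about the pole. The interference therefore leaves the integrated Higgs peak unchanged in the narrow-width limit.

## 4. Summary and conclusions

We have obtained the leading-order HR cross section as a series that converges at all energies above threshold, and have computed its first three terms exactly. The estimated truncation error is at most about 2% up to 500 GeV. The cross section peaks at about 4.6 ab, well below the earlier on-shell value, and corresponds to some 40 events per 10 ab$^{-1}$ at 240 GeV.

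The axial anomaly fixes the threshold behaviour and yields its first QCD correction. The interference with $H\to gg$ reduces to dilogarithms. We have not included the top box, QCD corrections away from threshold, or a rigorous bound on the remainder of the series.

## References

1. V.A. Khoze, D.J. Miller, S. Moretti and W.J. Stirling, hep-ph/9906334.
2. E.W.N. Glover and J.J. van der Bij, Nucl. Phys. B321 (1989) 561.
3. Z. Bern, L.J. Dixon and D.A. Kosower, Nucl. Phys. B513 (1998) 3.
4. F. Caola, J.M. Henn, K. Melnikov, A.V. Smirnov and V.A. Smirnov, arXiv:1503.08759; A. von Manteuffel and L. Tancredi, arXiv:1503.08835.
5. A. Tarasov and R. Venugopalan, arXiv:2008.08104; S. Bhattacharya, Y. Hatta and W. Vogelsang, arXiv:2210.13419; S. Bhattacharya and A.S. Yi, arXiv:2611.18386.
6. V.N. Baier, E.A. Kuraev and V.S. Fadin, Sov. J. Nucl. Phys. 31 (1980) 364; J.J. van der Bij and E.W.N. Glover, Nucl. Phys. B313 (1989) 237; E.W.N. Glover and A.G. Morgan, Z. Phys. C60 (1993) 175.
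7. S. Liebler, arXiv:1503.07830; G.-Z. Xu et al., arXiv:1505.06981.
8. I.I. Balitsky and V.M. Braun, Nucl. Phys. B311 (1989) 541.
9. L.S. Brown, R.D. Carlitz, D.B. Creamer and C. Lee, Phys. Rev. D17 (1978) 1583.
10. J. Kodaira, Nucl. Phys. B165 (1980) 129; S.A. Larin, T. van Ritbergen and J.A.M. Vermaseren, hep-ph/9702435.
11. K.G. Chetyrkin, B.A. Kniehl, M. Steinhauser and W.A. Bardeen, hep-ph/9807241, Eq. (23).
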